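# A local Kruskal–Katona inequality and the Sperner property of monotone graph properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp shadow inequality in which each set may lose a different number of its subsets. It contains Lovász's form of the Kruskal–Katona theorem and the partial shadow bound of Chao and Yu, and it yields a Sperner criterion for arbitrary up-sets. We deduce that the poset of connected graphs on $n$ labelled vertices is Sperner for every $n$, which settles Katona's question completely. For large $n$, we prove the Sperner property, labelled and unlabelled, for connectivity and for every monotone property whose minimal graphs have maximum degree at most $\frac15\log_2 n$. In the labelled case this degree bound is optimal up to the constant. Together with a 30-vertex counterexample, these results answer the three open questions of Smith and Tomon, two of them for large $n$.

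## 1. Introduction

Throughout, $\log$ has base 2. Let $U$ be an up-set of subsets of an $m$-element set, ordered by inclusion. Write $U_k$ for its members of size $k$, and put $M=\lceil m/2\rceil$. We call $U$ *Sperner* if some level $U_k$ is a largest antichain. An element $e$ of $x\in U$ is *pivotal* if $x-e\notin U$, and $p(x)$ denotes the number of pivotal elements of $x$.

We identify graphs on $[n]$ with their edge sets, so that $m=\binom n2$. A *monotone property* is a nonempty up-set of graphs invariant under $S_n$. Its *unlabelled poset* consists of its isomorphism classes, ordered by containment of a copy.

### Previous results

Katona asked whether the connected graphs on $[n]$ form a Sperner poset. Smith and Tomon [10] proved this for sufficiently large $n$, by an argument specific to connectivity. They asked which monotone properties are Sperner, and posed three specific questions.

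1. Are the connected spanning subgraphs of every connected graph a Sperner poset?
2. Is the poset of Hamiltonian graphs Sperner?
3. Is the poset of unlabelled connected graphs Sperner?

I know of no earlier answer to any of these. The poset of *all* unlabelled graphs is Sperner by linear algebra; see Stanley [11].

The difficulty with an up-set is that each member loses part of its shadow. Bollobás and Eccles [3] conjectured, and Chao and Yu [4] proved, the following extension of Lovász's form of the Kruskal–Katona theorem. Suppose that $X$ consists of $\binom zd$ sets of size $k$, where $z\ge d$ is real, and that each contains at least $d$ members of a family $Y$ of $(k-1)$-sets. Then $|Y|\ge\binom z{d-1}$. Chao and Yu deduced this from their solution of the joints problem, and remarked that the polynomial method gave the only known proof. Their bound depends on the worst member of $X$, which is too weak for the questions above.

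### New results

For an integer $d\ge1$ and a real $\lambda>0$, put
$$B(d,\lambda)=\binom{d+d/\lambda-1}{d}=\prod_{j=1}^d\frac{d/\lambda+j-1}{j}.$$

**Theorem 1 (local shadow inequality).** *Let $X$ and $Y$ be finite families of $k$-sets and $(k-1)$-sets. Suppose that each $x\in X$ contains at least $d(x)\ge1$ members of $Y$, and let $\lambda(x)>0$. Then*
$$\sum_{x\in X}\frac1{B(d(x),\lambda(x))}\le1\quad\Longrightarrow\quad |Y|\ge\sum_{x\in X}\lambda(x).$$

Constant $d$ and $\lambda=d/(z-d+1)$ give the Chao–Yu bound. Both inequalities are then equalities for two consecutive levels of a Boolean lattice. Our proof is elementary and uses no polynomials.

**Theorem 2 (up-sets).** *Suppose that an up-set $U$ satisfies*
$$\sum_{x\in U:\ |x|>M,\ p(x)\ge1}4^{p(x)}\le\frac{2^m}{2\sqrt m}.$$
*Then $U_M$ is a largest antichain. It is the only one, unless $m$ is odd and $U$ contains all $(M-1)$-sets. The base 4 cannot be replaced by a smaller constant.*

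**Theorem 3 (Katona's question).** *For every $n$, the connected graphs with $M$ edges form the unique largest antichain of connected graphs on $[n]$.*

**Theorem 4 (monotone properties).** *There is an absolute constant $n_0$ such that the following hold for $n\ge n_0$.*

*(a) Let $\mathcal P$ be connectivity, or any monotone property whose minimal graphs have maximum degree at most $\frac15\log n$. Then the graphs with $M$ edges form a largest antichain, both in $\mathcal P$ and in its unlabelled poset.*

*(b) Some monotone property whose minimal graphs have maximum degree at most $8\log n$ is not Sperner.*

Part (a) answers Questions 2 and 3 for large $n$. It also covers perfect matchings, $H$-factors, non-planarity, and containing a fixed subgraph or minor. The next theorem answers Question 1.

**Theorem 5 (other host graphs).** *There is a graph on 30 vertices whose poset of connected spanning subgraphs is not Sperner. This poset is Sperner for every simple $n$-vertex graph of edge-connectivity at least $12\log n+4$.*

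## 2. The local shadow inequality

We first balance the sets by matrix scaling, and then let them compete in a random race. The balancing step is in the spirit of the handicaps used for joints by Yu and Zhao [12] and in [4].

**Proof of Theorem 1.** Join each $x\in X$ to exactly $d(x)$ of its subsets in $Y$. Write $\sim$ for adjacency and $N(\cdot)$ for neighbourhoods. Extend weights additively to families.

Suppose that $|Y|<\lambda(X)$. Among the nonempty $X'\subseteq X$ minimising $|N(X')|/\lambda(X')$, take a smallest one, and let $\theta<1$ be the minimum. Replace $X,Y$ by $X',N(X')$, which preserves the hypothesis. With $\mu=\theta\lambda$, we now have
$$|Y|=\mu(X),\qquad |N(Z)|>\mu(Z)\quad\text{for }\varnothing\ne Z\subsetneq X.\tag{1}$$

*Balancing.* For $h\in\mathbb R^X$, let
$$\Phi(h)=\sum_{y\in Y}\ln\sum_{x\sim y}\exp h(x)-\sum_{x\in X}\mu(x)h(x).$$
Adding a constant to $h$ does not change $\Phi$. If $\min h=0$, then (1) gives
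$$\Phi(h)\ge\sum_y\max_{x\sim y}h(x)-\sum_x\mu(x)h(x)=\int_0^{\max h}\big(|N(\{h>s\})|-\mu(\{h>s\})\big)\,ds\ge c\max h$$
for some $c>0$ independent of $h$. So $\Phi$ attains its minimum. At a minimiser, put $a(x)=\exp h(x)$ and $a(y)=\sum_{x\sim y}a(x)$. The gradient vanishes, so
$$\sum_{y\sim x}\frac{a(x)}{a(y)}=\mu(x)<\lambda(x)\qquad\text{for all }x\in X.\tag{2}$$

*The race.* Give the ground elements independent exponential variables $W_i$ of rate 1. Say that $x$ *wins* if it minimises $a(x)^{-1}\prod_{i\in x}W_i$ over $X$.

Fix $x$, and write $d=d(x)$. Let its neighbours be $y_i=x-i$ for $i\in I$, and put $f_i=a(x)/a(y_i)$. If $x$ wins, then comparison with the other neighbours of $y_i$ gives
$$W_i\le T_i:=\min\left\{\frac{a(x)}{a(y_i+j)}W_j:\ j\notin x,\ y_i+j\sim y_i\right\}\qquad(i\in I).$$
The variable $T_i$ is exponential of rate $1/f_i-1$, where rate 0 means $T_i=\infty$. All the $T_i$ depend only on variables indexed outside $x$. Conditioning on those variables and applying Hölder's inequality,
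$$\Pr(x\text{ wins})\le\mathbb E\prod_{i\in I}\big(1-\exp(-T_i)\big)\le\prod_{i\in I}\Big(\mathbb E\big(1-\exp(-T_i)\big)^d\Big)^{1/d}.$$
The last expectation is the probability that $d$ independent clocks of rate 1 all ring before an independent clock of rate $1/f_i-1$. It equals
$$\prod_{j=1}^d\phi_j(f_i),\qquad\text{where }\phi_j(f)=\frac{j}{j-1+1/f}.$$
Each $\phi_j$ is concave and strictly increasing on $(0,\infty)$. The AM–GM inequality, Jensen's inequality and (2) give
$$\Pr(x\text{ wins})\le\prod_{j=1}^d\phi_j\big(\mu(x)/d\big)<\prod_{j=1}^d\phi_j\big(\lambda(x)/d\big)=\frac1{B(d,\lambda(x))}.$$
Some set always wins, so summing over $x$ contradicts the hypothesis. ∎

**Corollary 6.** *In the setting of Theorem 1, suppose that $X\neq\varnothing$ and*
$$\Sigma:=\sum_{x\in X}\binom{2d(x)-1}{d(x)}^{-1}\le1.$$
*Then $|Y|\ge\Sigma^{-1/k}|X|$.*

*Proof.* For $\lambda\ge1$ and $d\le k$, we have $B(d,\lambda)\ge\lambda^{-k}B(d,1)$. Take $\lambda=\Sigma^{-1/k}$. ∎

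We also need an edge-isoperimetric inequality for two levels.

**Corollary 7.** *Let $X\ne\varnothing$ and $Y$ be finite families of $k$-sets and $(k-1)$-sets. The number $I(X,Y)$ of pairs $(x,y)\in X\times Y$ with $y\subset x$ satisfies*
$$4I(X,Y)\le(|X|+|Y|)\log(16k^2|X|).$$

*Proof.* With $u=d/\lambda$, we have $(1+\lambda)B(d,\lambda)=\prod_{j=1}^d(1+u/j)$. For $j-1<s\le j$, we have $1+u/j\ge(s/j)(1+u/s)$. Integrating the logarithm and using $d!\le3\sqrt d\,d^d\exp(-d)$ gives
$$\log\big(3\sqrt d\,(1+\lambda)B(d,\lambda)\big)\ge\int_0^d\log(1+u/s)\,ds=(u+d)\,h_2\!\left(\frac d{u+d}\right)\ge\frac{4d}{1+\lambda}.$$
Here $h_2$ is the binary entropy, and we used the standard bound $h_2(q)\ge4q(1-q)$.

Put $\Lambda=\log(16k^2|X|)\ge4$. Let $d(x)$ be the number of members of $Y$ in $x$, and let $\lambda(x)=4d(x)/\Lambda-1\le k-1$. Whenever $\lambda(x)>0$, we get $B(d(x),\lambda(x))\ge2^\Lambda/(3k^{3/2})\ge|X|$. Theorem 1, applied to these $x$, gives $|Y|\ge\sum_{x\in X}\lambda(x)=4I(X,Y)/\Lambda-|X|$. ∎

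## 3. Up-sets

For $X\subseteq U_k$, let $\Delta X$ be the set of members of $U_{k-1}$ contained in a member of $X$. We recall Sperner's argument.

**Lemma 8.** *(a) If $|\Delta X|>|X|$ for all $k>M$ and all nonempty $X\subseteq U_k$, then $U_M$ is a largest antichain. It is the only one, unless $m$ is odd and $U$ contains all $(M-1)$-sets.*

*(b) If $|\Delta X|<|X|$ for some $X\subseteq U_{M+1}$, then $U_M$ is not a largest antichain.*

*Proof.* (a) If an antichain has members above level $M$, replacing its highest level $X$ by $\Delta X$ enlarges it. If its lowest level $X$ has rank $k<M$, replace $X$ by its upper shadow, which has size at least $\frac{m-k}{k+1}|X|$. This enlarges the antichain unless $m=2k+1$ and $X$ consists of all $k$-sets. In that case $|X|=|U_M|$.

(b) The family $(U_M\setminus\Delta X)\cup X$ is a larger antichain. ∎

By Corollary 6, the hypothesis of (a) holds if, for every $k>M$, we have $p(x)<k$ on $U_k$ and
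$$\Sigma_k:=\sum_{x\in U_k}\binom{2(k-p(x))-1}{k-p(x)}^{-1}<1.$$

**Proof of Theorem 2.** Let $k>M$, so that $m\le2k-2$. The hypothesis excludes $p(x)=k$. The sets with $p(x)=0$ contribute at most
$$\binom{2k-2}k\Big/\binom{2k-1}k=\frac{k-1}{2k-1}<\frac12$$
to $\Sigma_k$. For the others, use $\binom{2d-1}d\ge4^d/(4\sqrt d)$. This gives
$$\Sigma_k<\frac12+\frac{\sqrt m}{2^m}\sum_{x\in U_k:\ p(x)\ge1}4^{p(x)}\le1,\tag{3}$$
and Lemma 8(a) applies.

For sharpness, let $m=2M$ and $s=\lfloor m/4\rfloor$. Take disjoint sets $A,A'$ of sizes $s,s+2$, and let $U$ consist of the sets that meet $A$ or contain $A'$. For fixed $0<\theta<4$,
$$2^{-m}\sum_{x\in U:\ p(x)\ge1}\theta^{p(x)}\le\theta s2^{-s}+\theta^{s+2}4^{-s-1},$$
which is exponentially small in $m$. The family $X$ of members of $U_{M+1}$ disjoint from $A$ satisfies
$$|X|=\binom{2M-2s-2}{M-s-1}>\binom{2M-2s-2}{M-s-2}=|\Delta X|.$$
Now apply Lemma 8(b). ∎

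## 4. Connected graphs: proof of Theorem 3

The cases $n\le3$ are immediate. For $n\ge4$ there is a disconnected graph with $M-1$ edges, so it suffices to verify the hypothesis of Lemma 8(a).

Fix $k>M$, and note that $k\ge n$. The pivotal edges of a connected graph are its bridges. Deleting the $t$ bridges of a connected $k$-edge graph leaves *pieces* of sizes $a_0\ge\dots\ge a_t$, none equal to 2. We have
$$k\le t+\sum_i\binom{a_i}2\le t+\binom{n-t}2.\tag{4}$$
Given the partition into pieces, the generalised Cayley formula gives $n^{t-1}a_0\cdots a_t$ choices for the bridges.

**The cases $n\le9$.** For $n=4,\dots,9$, inequality (4) gives $t\le1,1,1,2,2,2$ respectively. Hence $t\le2k-m-1$, except possibly when $(n,k)=(8,15)$ or $(9,19)$.

Outside these two cases, each $x\in X$ has at least $m-k+1$ subgraphs in $\Delta X$. Each member of $\Delta X$ has exactly $m-k+1$ supergraphs with $k$ edges. So $|\Delta X|\ge|X|$.

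Equality would force all these supergraphs to lie in $X$, and every member of $X$ to have a bridge. In that case fix a Hamilton cycle $C$ of $K_n$, and choose $x\in X$ sharing the most edges with $C$. Since $C\not\subseteq x$ and $k\ge n$, some cycle of $x$ has an edge outside $C$. Replacing this edge by a missing edge of $C$ contradicts the choice of $x$.

For $(8,15)$, the possible piece sizes are $(8)$, $(7,1)$ and $(6,1,1)$. Hence
$$\Sigma_{15}\le\frac{14}{29}+56\frac{\binom{21}{14}}{\binom{27}{14}}+1344\frac{\binom{15}{13}}{\binom{25}{13}}<0.84.$$
For $(9,19)$, they are $(9)$, $(8,1)$, $(6,3)$ and $(7,1,1)$. Hence
$$\Sigma_{19}\le\frac{18}{37}+\frac{72\binom{28}{18}+1512}{\binom{35}{18}}+2268\frac{\binom{21}{17}}{\binom{33}{17}}<0.71.$$

**The cases $n\ge10$.** The right side of (4) is convex in $t$, and is at most $m/2$ at $t=n/3$ and at $t=n-1$. So $t<n/3$. Also $a_0>n/2$: otherwise $\binom{a_i}2+1\le a_i(n-1)/4$ for all $i$, and (4) would give $k<m/2$.

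Let $c$ be the number of pairs joining different pieces. Start with $t$ singletons and one large part, and move vertices from the large part to each small part in turn. This shows that
$$c\ge tn-\binom{t+1}2+\lfloor n/2\rfloor\sum_{i\ge1}(a_i-1).$$
The product $a_1\cdots a_t$ counts choices of a root in each small piece. Choose the $t$ roots first, and then assign the other vertices to pieces. The sum of $4^t2^{-c}$, over all these partitions and all choices of bridges, is then at most
$$v_t:=\binom nt(4n)^t\,2^{-tn+\binom{t+1}2}\big(1+t2^{-\lfloor n/2\rfloor}\big)^{n-t}.$$

There are at most $\binom{m-c}d$ choices for the remaining $d=k-t$ edges. Over nonnegative integers $A$, the quantity $2^{-A}\binom Ad$ is maximised at $A=2d-1$. Thus $\binom{m-c}d/\binom{2d-1}d\le2^{m-c-2d+1}$, and
$$\Sigma_k\le2^{m-2k+1}\Big(1+\sum_{1\le t<n/3}v_t\Big).$$

For $n=10,11$, the number $m$ is odd, so the first factor is at most $1/4$. The values $(v_1,v_2,v_3)$ are bounded by $(1.04,0.90,0.86)$ and $(0.65,0.36,0.22)$ respectively. Hence $\Sigma_k<1$.

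For $n\ge12$, the first factor is at most $1/2$. Since $n2^{-\lfloor n/2\rfloor}\le13/64<\ln(5/4)$,
$$v_t\le\prod_{j=1}^t\frac{5n^22^{j-n}}j.$$
Each factor is at most $15/32$ when $n=12$, and at most $15n2^{-2n/3}<1/2$ when $n\ge13$. So $\sum_tv_t<1$, and again $\Sigma_k<1$. ∎

The same count shows that, for $n\ge13$, the number of connected graphs with more than $M$ edges and exactly $t\geq1$ bridges is at most
$$2^m\big(15n2^{-2n/3}\big)^t.\tag{5}$$

## 5. Monotone properties of labelled graphs

In this section and the next, $n$ is large, and all asymptotic estimates are uniform in the other parameters. Call a monotone property $\mathcal P$ *tame* if it satisfies both of the following.

- **(T1)** Its minimal graphs have at most $n^{3/2}$ edges.
- **(T2)** For each $t\ge1$, at most $2^{m-tn^{1/4}}$ graphs $x\in\mathcal P$ have $|x|>M$ and $p(x)\ge t$.

Connectivity is tame by (5). Theorem 2 applies to every tame property. Moreover (3) gives $\Sigma_k\le2/3$, so Corollary 6 yields
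$$|\Delta X|\ge\Big(1+\frac1{3m}\Big)|X|\qquad(X\subseteq\mathcal P_k,\ k>M).\tag{6}$$
The next lemma therefore proves the labelled half of Theorem 4(a).

**Lemma 9.** *If the minimal graphs of $\mathcal P$ have maximum degree at most $D=\lfloor\frac15\log n\rfloor$, then $\mathcal P$ is tame.*

*Proof.* Condition (T1) is clear. Let $x$ be a uniformly random graph on $[n]$.

*Small $t$.* We follow the embedding argument of Alon and Füredi [1]. Let $F$ be a graph on $[n]$ of maximum degree at most $D$. The Hajnal–Szemerédi theorem [5] says that a graph of maximum degree at most $r$ has a proper $(r+1)$-colouring whose class sizes differ by at most one. Apply it to the square of $F$, with $r=D^2$. Vertices in one class are then nonadjacent in $F$ and have disjoint neighbourhoods.

Embed $F$ in $x$ one class at a time, mapping each class bijectively to itself. In a class of size $N$, a vertex $u$ may be sent to $w$ if $w$ is adjacent to the images of all earlier neighbours of $u$. Given the past, these $N^2$ events are independent, each with probability at least $q=n^{-1/5}$. By Hall's theorem, the probability that no suitable bijection exists is at most $2\sum_{j\ge1}N^{2j}\exp(-qjN/2)$. Hence
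$$\Pr(x\text{ contains no copy of }F)\le\exp(-n^{4/5-o(1)}).\tag{7}$$
Deleting a pivotal edge shows that $\Pr(x\in\mathcal P,\ p(x)\ge1)\le m\Pr(x\notin\mathcal P)$. So (7) gives (T2) for $t\le\sqrt n$.

*Large $t$.* Let $t>\sqrt n$, and suppose that $x\in\mathcal P$ has $p(x)\ge t$. Choose a minimal $F\subseteq x$ and $t$ pivotal edges of $x$, which necessarily lie in $F$. There are at most $(2n)^{Dn}=\exp(n^{1+o(1)})$ possibilities for these data. Fix one.

The chosen edges have at least $2t/D$ endpoints. For each endpoint $u$, at least $n/2$ vertices $w$ are at distance at least 3 from $u$ in $F$. Transposing $u$ and $w$ gives a copy of $F$ that uses no edge of $F$ at $u$. Its edges outside $F$ form the set
$$E_{uw}=\{wv:v\in N_F(u)\}\cup\{uv:v\in N_F(w)\}.$$
Since $u$ lies on a pivotal edge, $E_{uw}\not\subseteq x$.

Each $E_{uw}$ has at most $2D$ elements, and each pair belongs to at most $4D$ of these sets. We can therefore select at least $tn/(8D^3)$ disjoint ones. The probability that $x$ contains none of the selected sets is at most
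$$\exp\big(-4^{-D}tn/(8D^3)\big)\le\exp(-tn^{3/5-o(1)}).$$
Since $t>\sqrt n$, a union bound over the data proves (T2). ∎

**Proof of Theorem 4(b).** Let $r=\lceil8\log n\rceil$. Let $F$ consist of $\lfloor(n-1)/r\rfloor$ disjoint copies of $K_r$ and isolated vertices. It has $f\sim4n\log n$ edges. Let $\mathcal P$ be the property of containing a Hamilton cycle or a copy of $F$. By (7), applied to a Hamilton cycle, $|\mathcal P_M|>\binom m{M+1}$. The levels of an up-set do not decrease in size up to level $M$, so $\mathcal P_M$ is a largest level.

Let $X$ consist of the members of $\mathcal P_{M+1}$ in which vertex $n$ is isolated. Fix a copy $F_0$ of $F$ with $n$ isolated, and choose $x\in X$ uniformly subject to $F_0\subseteq x$. Any $\ell$ given pairs outside $F_0$ all lie in $x$ with probability at most $2^{-\ell}$.

For $i\ge1$, at most $n^{3i}$ vertex sets of size $r$ have largest intersection $r-i$ with a component of $F_0$. Each contains at least $ri/2$ pairs outside $F_0$. So $x$ has an additional $K_r$ with probability at most $\sum_{i\ge1}n^{3i}2^{-ri/2}=o(1)$.

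Counting pairs $(F_0,x)$ now shows that $(1-o(1))|X|$ members of $X$ contain exactly one copy of $F$. These members have $p(x)=f$. Counting inclusions,
$$(m-n+1-M)|\Delta X|=\sum_{x\in X}(M+1-p(x))\le\big(M+1-(1-o(1))f\big)|X|.$$
Since $f/n\to\infty$, we get $|\Delta X|<|X|$. Apply Lemma 8(b). ∎

## 6. Unlabelled graphs

For a family $X$ of labelled graphs, put
$$\|X\|=\sum_{x\in X}|\operatorname{Aut}x|.$$
If $X$ is invariant under $S_n$, this is $n!$ times its number of isomorphism classes.

For $k<m/2$, the linear map sending a $k$-set to the sum of its $(k+1)$-supersets is injective over $\mathbb R$ [6]. It commutes with $S_n$. So the upper shadow of an invariant family at such a level has at least as many classes as the family itself. By the replacements used in Lemma 8, the following proposition completes the proof of Theorem 4.

**Proposition 10.** *Let $\mathcal P$ be tame and $k>M$. Every invariant $X\subseteq\mathcal P_k$ satisfies $\|\Delta X\|\ge\|X\|$.*

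The new difficulty is that deleting an edge can destroy automorphisms. We handle very small families by linear algebra. For the others we show that, on average, few edge deletions destroy automorphisms.

### 6.1 Nearly symmetric graphs are rare

Let $H(x)$ be the group generated by all $g\in S_n$ with $|gx\triangle x|\le4$. It contains $\operatorname{Aut}x$. Put $K=\lceil\log n\rceil$, and call a vertex *large* if its $H(x)$-orbit has more than $K$ vertices.

Let $s=\sigma n$ be the number of vertices moved by $H(x)$, and let $b=\beta n\le s$ be the number of large vertices. Let $\delta(x)$ be $m$ minus the number of $H(x)$-orbits on pairs. Finally, put
$$\rho=\sigma-\sigma^2/2+\beta-\beta^2/2.$$

We have $\delta=\sum_e(1-1/|H(x)e|)$, summed over all pairs $e$. At most $s/2$ pairs containing a moved vertex are fixed by $H(x)$. A pair containing a large vertex has an orbit of size at least $K/2$. Therefore
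$$\delta\ge\frac{s(2n-s-2)}4+\Big(\frac12-\frac2K\Big)\frac{b(2n-b-1)}2.$$
In particular,
$$\delta\ge s(n-2)/4,\qquad\delta\ge(1-o(1))\rho n^2/2.\tag{8}$$

**Lemma 11.** *For $z\ge1$, we have $\|\{x:\delta(x)\ge z\}\|\le2^{m-(1-o(1))\max(z,n/2)}$.*

*Proof.* Fix $s\ge2$ and $\delta$, and let $x$ have these parameters. The group $H=H(x)$ is generated by $q\le\log(s!)\le s\log n$ permutations $g_i$ with $|g_ix\triangle x|\le4$.

We use random subproducts, as in [2]. Let $h=g_1^{\epsilon_1}\cdots g_q^{\epsilon_q}$, with independent uniform $\epsilon_i\in\{0,1\}$. Then $|hx\triangle x|\le4q$. Any fixed proper subgroup of $H$ contains $h$ with probability at most $1/2$. To see this, take the last $g_i$ outside the subgroup and condition on all exponents except $\epsilon_i$.

Suppose that some subproducts have been chosen. Call an orbit on pairs of the group they generate *unfinished* if it is not an $H$-orbit. The setwise stabiliser in $H$ of an unfinished orbit is proper. So some further subproduct moves at least half of the unfinished orbits. Adding it multiplies their number by at most $3/4$. Hence some $\ell=O(\log n)$ subproducts $h_1,\dots,h_\ell$ generate a group with the same orbits on pairs as $H$.

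The graph $x$ is determined by the set of moved vertices, the permutations $h_i$, the sets $h_ix\triangle x$, and whether the first pair of each orbit is an edge. There are at most
$$n^s\cdot n^{s\ell}\cdot(m+1)^{4s\ell\log n}\cdot2^{m-\delta}$$
choices. Also $|\operatorname{Aut}x|\le n^s$. So these graphs have total weight at most $2^{m-\delta+O(s\log^3n)}$, which is $2^{m-(1-o(1))\delta}$ by (8). Sum over the at most $nm$ pairs $(s,\delta)$, noting that $\delta\ge(n-2)/2$ by (8). ∎

**Lemma 12.** *If $0\le\beta\le\sigma\le1$ and $\rho\le0.51$, then $\beta^2\le\frac3{17}\rho$ and $2\beta\sigma-\beta^2\le\frac27\rho$.*

*Proof.* Since $\rho\ge2\beta-\beta^2$, we have $\beta\le0.3$ and $\beta^2\le\frac\beta{2-\beta}\rho\le\frac3{17}\rho$.

Put $Q=2\beta\sigma-\beta^2$ and $w=\sigma+\beta\le1.3$. Then $w^2-3Q=(\sigma-2\beta)^2\ge0$ and $\rho\ge w-w^2/2+Q/2$. If $w\le2/3$, then $w-w^2/2\ge w^2\ge3Q$, which suffices. Otherwise $w-w^2/2\ge4/9$, so $Q\le2\rho-8/9\le2\rho/7$. ∎

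### 6.2 Proof of Proposition 10

Suppose that $\|\Delta X\|<\|X\|$, and write $\|X\|=2^{m-L}$.

**Step 1: $L\le m/2+n^{3/2}$.** We adapt the edge-reconstruction argument of Lovász [7] and Müller [8]. Since $X$ has more classes than $\Delta X$, there is a nonzero invariant real function $f$, supported on $X$, with
$$\sum_{x\supset y}f(x)=0\qquad\text{for all }y\in\mathcal P_{k-1}.$$
Choose $x_0$ with $f(x_0)\ne0$, and a minimal graph $T\subseteq x_0$ of $\mathcal P$. If $S\supseteq T$ and $|S|<k$, summing these equations over $y\supseteq S$ gives $\sum_{x\supseteq S}f(x)=0$. By inclusion–exclusion, whenever $T\subseteq S\subseteq x_0$,
$$\sum_{x:\ x\cap x_0=S}f(x)=(-1)^{k-|S|}f(x_0)\ne0.$$
So $\|X\|\ge|X|\ge2^{k-|T|}$, and (T1) gives the claim.

**Step 2: $L>n/4$.** Otherwise, by Lemma 11, the graphs with a nontrivial automorphism carry at most a $2^{-n/5}$ fraction of $\|X\|$. Applying (6) to the other members of $X$ gives
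$$\|\Delta X\|\ge\Big(1+\frac1{3m}\Big)(1-2^{-n/5})\|X\|>\|X\|,$$
a contradiction.

**Step 3: removing exceptional graphs.** Let
$$X'=\{x\in X:\delta(x)\le1.01L,\ p(x)\le0.01L\},\qquad Y=\Delta X'.$$
If $\delta(x)\le1.01L$, then $s=O(L/n)$ by (8), so $|\operatorname{Aut}x|\le n^s=2^{o(L)}$. Lemma 11 and (T2) now give
$$\|X\setminus X'\|\le2^{m-(1.01-o(1))L}+2^{m-0.01Ln^{1/4}+o(L)}=2^{-\Omega(n)}\|X\|.$$
Consequently,
$$\|Y\|\le(1+2^{-\Omega(n)})\|X'\|.\tag{9}$$
By (8) and Step 1, every $x\in X'$ satisfies
$$s=O(L/n),\qquad\rho n^2/2\le(1.01+o(1))L,\qquad\rho\le0.51.\tag{10}$$

Call an edge of $x\in X'$ *inner* if both its ends are moved by $H(x)$ and at least one is large. By Lemma 12, the number of inner edges is at most
$$bs-b^2/2\le\tfrac27(1.01+o(1))L.\tag{11}$$
An edge that is neither pivotal nor inner is *bad* if some automorphism of $x$ moves it, and *good* otherwise. If $e$ is good, then $x-e\in Y$ and $\operatorname{Aut}x\le\operatorname{Aut}(x-e)$.

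**Step 4: few edges are bad on average.** Fix $y\in Y$. Let $E(y)$ be the set of non-edges $e$ of $y$ such that $y+e\in X'$ and $e$ is bad in $y+e$. For such $e$, let $\alpha(e)\ge2$ be the size of its orbit under $\operatorname{Aut}(y+e)$. We claim that
$$\sum_{e\in E(y)}\alpha(e)\le\tfrac3{17}(1.01+o(1))L.\tag{12}$$
The left side is at most twice the number of pairs $(e,e')$ in which $e\in E(y)$ and $e'\ne e$ lies in that orbit. In every such pair, $e'\in y$.

Let $J$ be generated by the permutations $g$ with $|gy\triangle y|\le2$. For every non-edge $e$ of $y$,
$$\operatorname{Aut}(y+e)\le J\le H(y+e).$$
Let $s,b$ be the parameters of some fixed member of $X'$ containing $y$. Then $J$ moves at most $s$ vertices, and at most $b$ vertices lie in $J$-orbits larger than $K$. We count the pairs $(e,e')$ in two cases.

*Case 1: both ends of $e$ lie in $J$-orbits of size at most $K$.* The $J$-orbit of $e$ has size at most $K^2$, and contains both an edge and a non-edge of $y$. Choose at most $s\log n$ generators $g$ of $J$ with $|gy\triangle y|\le2$. Every orbit containing both an edge and a non-edge meets one of the sets $gy\triangle y$. So there are at most $2s\log n$ such orbits. This case contributes at most $2sK^4\log n=o(L)$ pairs.

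*Case 2: $e=uv$, where $u$ lies in a $J$-orbit larger than $K$.* Then $u$ is large in $y+e$. Since $e$ is not inner, $v$ belongs to the set $V_0$ of vertices fixed by $J$. Hence $e'=u'v$, where $u'\ne u$ is the image of $u$ under an automorphism of $y+e$. This automorphism fixes $V_0$ pointwise, so
$$N_y(u')\cap V_0=(N_y(u)\cap V_0)\sqcup\{v\}.$$
Thus the unordered pair $\{u,u'\}$ determines $(e,e')$. Moreover, the numbers of neighbours of $u$ and $u'$ in $V_0$ have opposite parity. This case therefore contributes at most $b^2/4$ pairs.

The left side of (12) is thus at most $\beta^2n^2/2+o(L)$. The claim follows from Lemma 12 and (10).

The stabiliser of $e$ in $\operatorname{Aut}(y+e)$ lies in $\operatorname{Aut}y$. Hence $|\operatorname{Aut}(y+e)|\le\alpha(e)|\operatorname{Aut}y|$. By (12) and (9),
$$\sum_{x\in X'}|\operatorname{Aut}x|\cdot\#\{\text{bad edges of }x\}=\sum_{y\in Y}\sum_{e\in E(y)}|\operatorname{Aut}(y+e)|\le\tfrac3{17}(1.01+o(1))L\|X'\|.$$
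Combine this with (11) and $p(x)\le0.01L$. Since $0.01+1.01(\frac27+\frac3{17})<0.48$, we obtain
$$\sum_{x\in X'}|\operatorname{Aut}x|\cdot\#\{\text{good edges of }x\}\ge(m/2-0.48L)\|X'\|.\tag{13}$$

**Step 5: isoperimetry.** For integers $j\ge1$, let $X^j$ and $Y^j$ consist of the members of $X'$ and $Y$ with at least $j$ automorphisms. Then
$$\sum_j|X^j|=\|X'\|,\qquad\sum_j|Y^j|=\|Y\|,\qquad|X^j|\le2^{m-L}.$$
A good edge of $x$ contributes to $I(X^j,Y^j)$ for every $j\le|\operatorname{Aut}x|$. Summing Corollary 7 over $j$ and using (13) gives
$$4(m/2-0.48L)\|X'\|\le(\|X'\|+\|Y\|)\big(m-L+O(\log n)\big).$$
By (9), this implies $m/2-0.48L\le(m-L)/2+O(\log n)$. So $L=O(\log n)$, which contradicts Step 2. ∎

## 7. Other host graphs: proof of Theorem 5

**The counterexample.** Take vertices $v_0,\dots,v_6$. For $1\le i\le5$, join $v_{i-1}$ to $v_i$ by two paths of length 3. Join $v_5$ to $v_6$ by paths of lengths 2 and 3. All these paths have new internal vertices. Finally, add the edge $e=v_0v_6$. The resulting graph has 30 vertices and 36 edges.

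Give a connected spanning subgraph with $29+j$ edges the weight $z^j$. The subgraphs avoiding $e$ have generating function
$$A(z)=(6+z)^5(5+z)=38880+40176z+\cdots.$$
Those containing $e$ on a cycle contribute $zA(z)$. If $e$ is a bridge, then exactly one of the six pairs of paths loses an edge from each of its paths. These subgraphs contribute $45(6+z)^4(5+z)+6(6+z)^5$. The total is $(6+z)^4(291+92z+12z^2+z^3)$, so the levels have sizes
$$377136,\ 370656,\ 157896,\ 38520,\ 5955,\ 596,\ 36,\ 1.$$
The spanning trees containing $e$, together with the connected 30-edge subgraphs avoiding $e$, form an antichain. Its size is $377136-38880+40176=378432$, which exceeds every level.

**The positive result.** We prove more generally that the spanning sets of an $m$-element matroid with $b\ge3\log m+4$ disjoint bases form a Sperner poset.

Reveal a uniformly random subset $x$ on these bases, one basis at a time. Let $c$ be the rank deficiency of the elements chosen so far. The next basis contains $c$ elements that complete them to a spanning set. The new deficiency is at most the number of these $c$ elements that are not chosen. So each basis multiplies $\mathbb E\binom ct$ by at most $2^{-t}$. Hence $x$ has deficiency at least $t$ with probability at most $(m2^{-b})^t$.

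Deleting $t$ pivotal elements from a spanning set leaves deficiency $t$. Therefore
$$\Pr(x\text{ spans and }p(x)\ge t)\le(m^22^{-b})^t\le(16m)^{-t}.$$
Since $\sum_{t\ge1}4^t(16m)^{-t}=1/(4m-1)\le1/(2\sqrt m)$, Theorem 2 applies.

By the theorem of Nash-Williams and Tutte [9], a $2b$-edge-connected graph has $b$ edge-disjoint spanning trees. A simple graph has $m\le n^2/2$ edges, so edge-connectivity $12\log n+4$ gives $b\ge6\log n+1\ge3\log m+4$. ∎

## References

1. N. Alon and Z. Füredi, Spanning subgraphs of random graphs, *Graphs Combin.* 8 (1992), 91–94.
2. L. Babai, G. Cooperman, L. Finkelstein, E. Luks and Á. Seress, Fast Monte Carlo algorithms for permutation groups, *J. Comput. System Sci.* 50 (1995), 296–308.
3. B. Bollobás and T. Eccles, Partial shadows of set systems, *Combin. Probab. Comput.* 24 (2015), 825–828.
4. T.-W. Chao and H.-H. H. Yu, Tight bound and structural theorem for joints, arXiv:2307.15380.
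5. A. Hajnal and E. Szemerédi, Proof of a conjecture of P. Erdős, in *Combinatorial Theory and its Applications II*, North-Holland, 1970, 601–623.
6. W. M. Kantor, On incidence matrices of finite projective and affine spaces, *Math. Z.* 124 (1972), 315–318.
7. L. Lovász, A note on the line reconstruction problem, *J. Combin. Theory Ser. B* 13 (1972), 309–310.
8. V. Müller, The edge reconstruction hypothesis is true for graphs with more than $n\log_2n$ edges, *J. Combin. Theory Ser. B* 22 (1977), 281–283.
9. C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, *J. London Math. Soc.* 36 (1961), 445–450; W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, ibid., 221–230.
10. S. G. Z. Smith and I. Tomon, The poset on connected graphs is Sperner, arXiv:1511.08246.
11. R. P. Stanley, Quotients of Peck posets, *Order* 1 (1984), 29–34.
12. H.-H. H. Yu and Y. Zhao, Joints tightened, *Amer. J. Math.* 145 (2023), 569–583.
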